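\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Rk}[Lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}

\title{\bf One-way block and re-entry of excitation waves in cylinders with varying cross section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the FitzHugh--Nagumo system, in the form used by Rogers and McCulloch for cardiac tissue, in a homogeneous cylinder whose cross section varies in a bounded region. When recovery is slow, we prove that a pulse crosses this region if and only if the front of the scalar bistable equation does, and that it is never reflected. We then close the cylinder into a long ring and stimulate the resting medium once. We show that the excitation circulates forever if and only if the geometry blocks the first wave that reaches it and transmits the opposite one. Otherwise the medium returns to rest. Such one-way geometries exist in every dimension $N\ge2$. Finally we construct a time-periodic circulating wave.
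\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{The problem}
We study the excitable system
\begin{equation}\label{sys}
\begin{cases}
\partial_tu-\Delta u=f(u)-uv,\\
\partial_tv=\e(u-\gamma v),
\end{cases}
\qquad f(u)=u(1-u)(u-\theta),\quad 0<\theta<\tfrac12,
\end{equation}
in a domain of $\R^N$, $N\ge2$, with the boundary condition $\partial_\nu u=0$. This is the FitzHugh--Nagumo model in the form of Rogers and McCulloch \cite{RM}. The potential $u$ diffuses and the recovery variable $v$ does not. Setting $v=0$ in the first equation gives the bistable equation
\begin{equation}\label{scal}
\partial_tu-\Delta u=f(u),\qquad \partial_\nu u=0 .
\end{equation}

Berestycki, Bouhours and Chapuisat \cite{BBC} showed that a change of cross section can stop the fronts of \eqref{scal} in one direction and let them pass in the other. One of their motivations was the hypothesis that such a one-way passage can trap a wave in a loop of cardiac tissue, a phenomenon called \emph{re-entry}. Equation \eqref{scal} cannot test this hypothesis, because its fronts increase in time and excite each point at most once. System \eqref{sys} allows repeated excitation, but it has no comparison principle.

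Our aim is to prove the hypothesis for \eqref{sys}. The results are as follows.
\begin{itemize}
\item The scalar equation decides whether a pulse is \emph{transmitted} or \emph{annihilated} by a change of geometry. No pulse is reflected.
\item In a ring, one stimulus leads either to \emph{extinction} or to perpetual \emph{re-entry}. We give a necessary and sufficient geometric condition for the latter.
\item A ring which transmits fronts in some direction carries a \emph{time-periodic} wave.
\end{itemize}

We write $x=(s,y)\in\R\times\R^{N-1}$ and fix a smooth bounded convex domain $\omega\subset\R^{N-1}$ containing $0$. A \emph{junction} is a smooth connected open set $\Omega$ such that, for some $\ell,\rho_\pm>0$,
$$
\Omega\cap\{|s|\le\ell\}\text{ is bounded},\qquad \Omega\cap\{\pm s>\ell\}=\{\pm s>\ell\}\times\rho_\pm\omega .
$$
Nothing is assumed on the shape of the middle part. The travelling front of \eqref{scal} is $\ph(s-ct)$, where $\ph(z)=(1+e^{z/\sqrt2})^{-1}$ and $c=(1-2\theta)/\sqrt2$. By \cite{BBC}, there is a unique entire solution $U$ of \eqref{scal} in $\Omega$ with $U-\ph(s-ct)\to0$ uniformly as $t\to-\infty$. It increases in time to a steady state $U_\infty$.

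\begin{Def}[Open and closed junctions]
The junction is \emph{open} from left to right if $U_\infty\to1$ as $s\to+\infty$. It is \emph{closed} from left to right if $U_\infty\to0$ as $s\to+\infty$. The opposite direction is treated by reflection.
\end{Def}
Lemma \ref{dich} shows that exactly one of these alternatives holds.

\subsection{Previous mathematical results}
For the scalar equation, blocking by an abrupt widening was proved by Chapuisat and Grenier \cite{CG}. General criteria for blocking and propagation were obtained in \cite{BBC}, building on the study of obstacles in \cite{BHM}. Later works treat branching domains \cite{GHS}, funnels \cite{HZ} and perforated walls \cite{BHM2}. All of these works use the comparison principle.

For FitzHugh--Nagumo systems, pulses and wave trains on the line were constructed in \cite{Ca,Ha}, and the fast pulse is stable \cite{Jo}. Solutions close to a pulse on slightly deformed cylindrical surfaces are studied in \cite{TBS}. Singular limits and their dynamics are studied in \cite{SS,CNW}. The closest work on blocking is that of Pauwelussen \cite{Pa}, on one-way conduction in a one-dimensional fibre with an abrupt change of diameter. One-way block and circulation on a ring have also been analysed by formal reductions \cite{GL,CKG}.

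A wave train on the line gives a circulating solution on a uniform one-dimensional ring, but it does not explain how circulation starts. To our knowledge, it had not been proved for an excitable reaction-diffusion system that the shape of the domain alone can turn one stimulus into perpetual activity.

Our proofs use the barriers of Fife and McLeod \cite{FM}, the sliding arguments of \cite{BH,BBC}, and the classical description of a pulse as a front, a plateau and a back \cite{Ke}. The new point is that we never follow the back. We show that the front leaves behind it segments which no wave can cross, and that all activity between two such segments stops in bounded time.

\subsection{Notations and assumptions}\label{nota}
We close a junction into a ring as follows. Fix a smooth positive function $\rho$ on $[0,1]$, equal to $\rho_+$ near $0$ and to $\rho_-$ near $1$. For $L$ large, consider the $L$-periodic domain which agrees with $\Omega$ for $|s|\le\ell$ and has cross section $\rho(s/L)\omega$ for $\ell<s<L-\ell$. The \emph{ring} $\Omega_L\subset\R^N$ is its image under
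$$
(s,y)\mapsto\big((R+y_1)\cos(s/R),\ (R+y_1)\sin(s/R),\ y_2,\dots,y_{N-1}\big),\qquad R=L/2\pi .
$$
We keep $s$, modulo $L$, as a coordinate on $\Omega_L$. As $L\to\infty$, the ring converges smoothly around any sequence of its points, up to extraction, to $\Omega$ or to a straight cylinder. After adding to $s$ a function of size $O(1/L)$ in $C^2$, supported near the tapered boundary, we may assume that outside the zone $|s|\le\ell$
\begin{equation}\label{coord}
\partial_\nu s=0,\qquad|\nabla s|^2=1+O(1/L),\qquad\Delta s=O(1/L).
\end{equation}
An inequality holds \emph{on} an interval $I$ if it holds at all points with $s\in I$.

Initial data are continuous, with $0\le u\le1$ and $0\le v\le1/\gamma$. These bounds are preserved, so solutions are global and $u$ is a subsolution of \eqref{scal}. The constants $\kappa\in(0,1/8)$ and $M>0$ below depend only on $\theta$. They are fixed in section \ref{const}.

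\begin{Def}[Stimulus]
A \emph{$\delta$-stimulus} at $s_0$ is an initial datum such that $u\ge1-\kappa$ for $|s-s_0|\le M$, $u\le\kappa$ for $|s-s_0|\ge2M$, and $v\le\delta/2$ everywhere.
\end{Def}
A statement holds \emph{for slow recovery} if there is $\e_0>0$ such that, for each $\e\in(0,\e_0)$, it holds for all $\gamma\in(0,\gamma_0(\e))$, with some $\gamma_0(\e)>0$. The thresholds may depend on the data fixed in the statement. A lower bound on $L$ or $|s_0|$ may depend on all the other parameters.

\subsection{Main results}
We begin with a single junction.

\begin{Th}[Transmission or annihilation]\label{th1}
Let $\Omega$ be a junction. There are $\delta>0$ and $\ell'>\ell$ such that, for slow recovery and $s_0$ sufficiently negative, the solution of \eqref{sys} issued from any $\delta$-stimulus at $s_0$ has the following properties.
\begin{itemize}
\item[(i)] If $\Omega$ is open from left to right, then $\sup_tu(t,x)\ge1-2\kappa$ whenever $s\ge\ell'$.
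\item[(ii)] If $\Omega$ is closed from left to right, then $u(t,x)\le\kappa$ for all $t\ge0$ and $s\ge\ell'$.
\item[(iii)] In both cases, for each $x$ the set $\{t:u(t,x)>\kappa\}$ lies in an interval whose length is bounded independently of $x$ and $s_0$. Moreover $(u,v)\to(0,0)$ locally uniformly as $t\to\infty$.
\end{itemize}
\end{Th}

In a ring, a stimulus emits two waves. We place it at $s_0=\alpha L$ with $0<\alpha<1/2$, so that the wave moving to the left reaches the junction first. The case $1/2<\alpha<1$ is symmetric. The following criterion is our main result.

\begin{Th}[Criterion for re-entry]\label{th2}
Let $\Omega$ be a junction, $\alpha\in(0,1/2)$ and $\eta>0$. There are $\delta>0$ and $\ell'>\ell$ such that, for slow recovery and $L$ large, the solution of \eqref{sys} in $\Omega_L$ issued from any $\delta$-stimulus at $\alpha L$ behaves as follows.
\begin{itemize}
\item[(i)] If $\Omega$ is closed from right to left and open from left to right, a pulse circulates forever. For each $x$ with $\ell'\le s\le L-\ell'$ there is an infinite sequence of times $\tau_1<\tau_2<\dots$ such that
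$$
u(\tau_j,x)\ge1-2\kappa,\qquad|\tau_{j+1}-\tau_j-L/c|\le\eta L/c .
$$
Furthermore $u(t,x)\le\kappa$ whenever $t\ge\tau_1$ and $\min_j|t-\tau_j|\ge D_0$, where $D_0$ is independent of $x$ and $L$.
\item[(ii)] In all other cases, $(u,v)\to(0,0)$ uniformly as $t\to\infty$.
\end{itemize}
\end{Th}

The first case does occur.

\begin{Prop}[One-way junctions]\label{oneway}
For all $N\ge2$ and $\theta\in(0,1/2)$ there is an axisymmetric junction which is open in one direction and closed in the other.
\end{Prop}

The asymmetry is needed to start the circulation, but not to maintain it.

\begin{Th}[Periodic wave]\label{th3}
Let $\Omega$ be open in at least one direction and let $\eta>0$. For slow recovery and $L$ large, \eqref{sys} has a time-periodic solution in $\Omega_L$ which consists of one pulse circulating in that direction. Its period differs from $L/c$ by at most $\eta L/c$.
\end{Th}

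\begin{Rk}
We do not give explicit thresholds, and the restriction $\gamma<\gamma_0(\e)$ is used in an essential way. We do not prove that the solution in Theorem \ref{th2}(i) converges to a periodic one. The original FitzHugh--Nagumo coupling, with $-v$ in place of $-uv$, is not covered.
\end{Rk}

Section \ref{bio} interprets these statements. Section \ref{scalar} concerns the scalar equation and contains the proof of Proposition \ref{oneway}. Sections \ref{edge} and \ref{wake} describe the leading edge of a pulse and its wake. Theorems \ref{th1} and \ref{th2} are proved in section \ref{global}, and Theorem \ref{th3} in section \ref{periodic}.

\section{Motivations from medicine and interpretation of the results}\label{bio}
Circulating excitation in rings of heart muscle was observed by Mines \cite{Mi}. The usual explanation requires a block in one direction, and a path long enough for the tissue to recover before the wave returns. An abrupt expansion of the tissue is one known cause of such a block \cite{FK,GL}.

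Theorem \ref{th2} proves this explanation for a model with identical cells, isotropic diffusion and a single stimulus. It also proves a converse. A junction with a mirror symmetry never starts a circulation in this way, although Theorem \ref{th3} shows that it can sustain one if it is open. The position of the stimulus matters as well: a one-way ring is harmless if the first wave to reach the junction is the one that can cross it.

Theorem \ref{th1} justifies the use of the scalar equation in \cite{BBC,CG} to predict where a depolarisation wave stops. Every criterion for blocking or propagation of \eqref{scal} in a junction becomes a criterion for the pulses of \eqref{sys}.

\section{Fronts of the scalar equation}\label{scalar}
We use the comparison principle of \cite{BBC} in the following form. If $w$ is a supersolution of \eqref{scal} in $\R\times\Omega$ with values in $[0,1]$, and $\liminf_{t\to-\infty}\inf_\Omega(w-\ph(s-ct))\ge0$, then $U\le w$.

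\subsection{Choice of the constants}\label{const}
For $0\le w<(1-\theta)^2/4$, write
$$F_w(u)=f(u)-wu=u(u-a_w)(b_w-u),\qquad a_w<b_w .$$
The equation $u_t=u_{ss}+F_w(u)$ has the front $b_w\ph(b_w(s-c_wt))$, with $c_w=(b_w-2a_w)/\sqrt2$. This speed vanishes at $w_*=2(1+\theta)^2/9-\theta>0$ and is negative for $w>w_*$. Since $b_{w_*}=2(1+\theta)/3$, we have $f'(b_{w_*})=-\theta$. We can therefore fix
$$w_*<w_0<w_1<w_2<w_3<w_4\quad\text{and}\quad\beta<b_{w_4}$$
such that
\begin{equation}\label{w4}
|c_{w_4}|<c/4,\qquad f'\le-\theta/2\ \text{ in }[\beta,\infty).
\end{equation}
Next we fix $\kappa\in(0,1/8)$ and $\mu>0$ so small that $1-2\kappa>b_{w_4}$, that $f'\le-\mu$ in $[-4\kappa,4\kappa]\cup[1-4\kappa,1+4\kappa]$, and that
$$
\int_0^{1-3\kappa/2}f>0,\qquad\int_\kappa^uF_{w_0}<0\quad\text{for }\kappa<u\le1 .
$$
These two inequalities provide two barriers.
\begin{itemize}
\item The even solution of $p''+f(p)=0$ with $p(0)=1-3\kappa/2$ first vanishes at some $\pm M_0$. We extend it by $0$, which gives a subsolution of \eqref{scal} in a straight cylinder.
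\item The even solution of $\psi''+F_{w_0}(\psi)=0$ with $\psi(0)=\kappa$ increases from $\kappa$ to $1$ on some interval $[0,M_1]$.
\end{itemize}
Finally $M\ge M_0+8$ satisfies $\ph(M/4)\le\kappa/2$ and one more lower bound, given in the proof of Lemma \ref{form}.

\subsection{Open and closed junctions}
\begin{Lemma}\label{dich}
As $s\to+\infty$, $U_\infty$ tends either to $0$ or to $1$.
\end{Lemma}
\begin{proof}
The function $z=U_\infty-U(t,\cdot)>0$ satisfies $-\Delta z-q_tz=\partial_tU\ge0$ and $\partial_\nu z=0$, where $q_t\to f'(U_\infty)$ locally uniformly as $t\to\infty$. Hence $\int|\nabla g|^2-f'(U_\infty)g^2\ge0$ for all $g\in C^1_c(\overline\Omega)$, that is, $U_\infty$ is stable. Its limits under translations to the right are stable solutions in $\R\times\rho_+\omega$.

By \cite{No}, a bounded stable solution in a straight cylinder with bounded convex section is either constant, or planar and connects two zeros $z^\pm$ of $f$ with $f'(z^\pm)\le0$ and $\int_{z^-}^{z^+}f=0$. Since $\int_0^1f>0$ and $f'(\theta)>0$, each limit is $0$ or $1$. The set of limits is connected, which proves the lemma.
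\end{proof}

\begin{proof}[Proof of Proposition \ref{oneway}]
Let $k=\min_{[\theta/4,\theta/2]}(-f)>0$. For $r_3>0$, let $\Psi(r)$ be the radial solution of $\Delta\Psi=k$ with $\Psi(r_3)=\theta/4$ and $\Psi'(r_3)=0$. It is decreasing for $r<r_3$ and unbounded near $0$, so it equals $\theta/2$ at some $r_2<r_3$. By scaling, $r_2/r_3\to0$ as $r_3\to0$. We fix $r_3$ such that $k(r_3^N-r_2^N)>r_2^N$.

For $r<r_2$ we redefine $\Psi$ as the $C^1$ continuation solving $\Delta\Psi=-1$. The flux $-r^{N-1}\Psi'$ stays bounded away from $0$, so $\Psi(r_1)=1$ for some $r_1\in(0,r_2)$. In $(r_1,r_3)$ we have $-\Delta\Psi\ge f(\Psi)$.

Let $\Omega=\{|y|<h(s)\}$, where $h$ is smooth, positive, nondecreasing, constant near $\pm\infty$, and $h(s)=s$ in $[r_1/2,r_3]$. Set $w=1$ for $s\le r_1/2$. For $s>r_1/2$, set $w=1$, $\Psi(|x|)$ or $\theta/4$ according as $|x|\le r_1$, $r_1<|x|<r_3$ or $|x|\ge r_3$. The boundary is conical where $w$ is not constant, so $w$ is a supersolution of \eqref{scal}. Thus $U_\infty\le w$, and $\Omega$ is closed from left to right. It is open from right to left, because invasion is complete in the direction of a nonincreasing cross section \cite{BBC}.
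\end{proof}

\subsection{Formation and passage of a front}
In the next two lemmas, no condition is imposed at the left end of the domain. This will make the leading edge independent of what happens behind it.

\begin{Lemma}\label{form}
Let $M'\ge M$. Let $0\le w\le1$ solve \eqref{scal} for $t>0$ in $(-2M,\infty)\times\rho\omega$, with the Neumann condition on the lateral boundary. Assume that $w(0)\ge1-\kappa$ on $[-2M,0]$ and $w(0)\le\kappa$ on $[M',\infty)$. Then $w\ge1-3\kappa/2$ at $s=-M$ for all $t$. Moreover there is $\zeta(t)$, with $|\zeta(t)-ct|\le C(M')$, such that as $t\to\infty$
$$
\sup_{s\ge ct/2}|w-\ph(s-\zeta(t))|\to0,\qquad w\ge1-3\kappa/2-o(1)\ \text{ on }[-M,ct/2].
$$
The convergence is uniform in $w$ and in $\rho$ ranging over a compact subset of $(0,\infty)$.
\end{Lemma}
\begin{proof}
The first claim follows from $w\ge p(s+M)$. Let $\lambda>0$ be small and $\lambda'=\min(\lambda c,\lambda^2)$. Following \cite{FM}, set
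$$
\underline w=\ph(z)-q,\qquad z=s-ct+\tfrac M2+K(1-e^{-\lambda't}),\qquad q=\tfrac32\kappa e^{-\lambda(s+M)}+\kappa e^{-\lambda't}.
$$
For $s\ge-M$ we have
$$
\underline w_t-\underline w_{ss}-f(\underline w)\le K\lambda'e^{-\lambda't}\ph'(z)+f(\ph)-f(\ph-q)+\tfrac\mu2q .
$$
Let $Z$ be defined by $\ph(Z)=\kappa$. The right-hand side is negative for $|z|\ge Z$. If $|z|\le Z$ and $M\ge2(K+Z)$, then $s+M\ge ct$ and $q\le3\kappa e^{-\lambda't}$. So it is negative there too, for some $K$ depending only on $\theta$. We require this lower bound on $M$. Since $\underline w\le w$ at $t=0$ and at $s=-M$, we get $\underline w\le w$. In the same way,
$$w\le\ph\big(s-ct-M''-K(1-e^{-\lambda't})\big)+2\kappa e^{-\lambda't}$$
for some $M''$ depending on $M'$.

By compactness, it remains to show that an entire solution $w$ in $\R\times\rho\omega$ lying between two translates of $\ph(s-ct)$ is itself a translate. This is known (see \cite{BH}), and we recall the argument. Let $w'$ be a limit of $w(t+t_j,s+ct_j,y)$ with $t_j\to-\infty$. Let $a$ be the least number such that $w'\le\ph(s-ct-a)$.

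If the difference were bounded away from $0$ for $|s-ct-a|\le Z+1$, we could decrease $a$. Indeed, outside this strip the order can only fail at values where $f'\le-\mu$, and there the maximum principle applies to bounded entire solutions. The strong maximum principle therefore shows that some translates of $w'$ converge to $\ph(s-ct-a)$. Hence $w(t)-\ph(\cdot-ct-a)\to0$ uniformly along a sequence $t\to-\infty$. The uniform stability of the front \cite{FM} gives $w\equiv\ph(s-ct-a)$.
\end{proof}

\begin{Lemma}\label{cross}
Let $\Omega$ be open from left to right. There is $\ell_1>\ell+2M$ such that, for $D_1$ large and $D_2>D_1$, there is $T_1$ with the following property. If $\xi\in[-D_2,-D_1]$, if $0\le w\le1$ solves \eqref{scal} in $\Omega\cap\{s>\xi-2M\}$, and if $w(0)\ge1-\kappa$ on $[\xi-2M,\xi]$, then $w(T_1)\ge1-\kappa$ on $[\ell_1-2M,\ell_1]$.
\end{Lemma}
\begin{proof}
Choose $\ell_1$ such that $U_\infty>1-\kappa/2$ on $[\ell_1-2M,\ell_1]$. Let $w_\xi$ solve \eqref{scal} in $\Omega\cap\{s>\xi-M-M_0-1\}$, with zero Dirichlet data at the left end and initial datum $p(s-\xi+M)$. It increases in time to a steady state $W_\xi$. Sliding $p$ to the right gives $W_\xi\ge1-3\kappa/2$ on $[\xi-M,-\ell-M]$.

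Any limit $W$ of $W_\xi$ as $\xi\to-\infty$ is thus a steady state in $\Omega$ with $W\ge1-3\kappa/2$ for $s\le-\ell-M$. Hence $W\to1$ as $s\to-\infty$, and $W\ge U_\infty$. For $\xi\le-D_1$ with $D_1$ large, it follows that $w_\xi\ge1-\kappa$ on $[\ell_1-2M,\ell_1]$ after a finite time. Finally $w\ge w_{\xi'}$ whenever $|\xi'-\xi|\le1$, and finitely many values of $\xi'$ cover the given range.
\end{proof}

\section{Propagation and blocking of the leading edge}\label{edge}
From now on $(u,v)$ solves \eqref{sys} in $\Omega$, or in $\Omega_L$ with $L$ large. Constants $C$ and $\lambda$ do not depend on $\e,\gamma,L$. We describe waves moving to the right, the other direction being symmetric.

Let $\hat s$ be a smooth function of $s$ which is constant for $|s|\le\ell$ and has slope $1$ for $|s|\ge\ell+1$. On a ring it is defined on any interval of length less than $L$. By \eqref{coord}, it has bounded derivatives and $\partial_\nu\hat s=0$.

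\begin{Lemma}\label{quiet}
(i) For each $T$ there is $A$ such that, if $u(t_0)\le\kappa$ on $[a-A,a+A]$, then $u\le\kappa$ at $s=a$ during $[t_0,t_0+T]$.

(ii) If $u\le\kappa$ on $[a-r,a+r]$ during $[t-r,t]$, then $u(t)\le Ce^{-\lambda r}$ at $s=a$.
\end{Lemma}
\begin{proof}
For (i), use the supersolution
$$\kappa e^{-\mu(t-t_0)/2}+4A^{-2}e^{K(t-t_0)}(\hat s-\hat s(a))^2,$$
where $K$ is the Lipschitz constant of $f$ on $[0,1]$ and $A$ is large. For (ii), we have $\partial_tu\le\Delta u-\mu u$. Compare $u$ at times $t'\in[t-r,t]$ with
$$\kappa e^{-\lambda(t'-t+r)}+Ce^{-\lambda r}\cosh\lambda(\hat s-\hat s(a)),$$
where $\lambda$ is small.
\end{proof}

We say that at time $t_0$ there is a \emph{front at $\xi$ with a clear track of size $H$} if
\begin{equation}\label{track}
u\ge1-\kappa\text{ on }[\xi-2M,\xi],\qquad u\le\kappa\text{ on }[\xi+M,\xi+2H],\qquad v\le\delta\text{ on }[\xi-2M,\xi+2H].
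\end{equation}
The interval $[\xi-2M,\xi+2H]$ is the \emph{track}. The next lemma moves the front without increasing its width, so that it can be iterated indefinitely.

\begin{Lemma}\label{step}
Let $\eta\in(0,1/10)$ and $\kappa_1\in(0,\kappa/2)$. There are constants $T,T'$, $H\ge4cT$, $H'$ and $D_1>\ell+2H$, where $D_1$ may be taken arbitrarily large before $T'$ and $H'$ are chosen, such that the following holds for $\delta$ small, $\e\le\delta/(2T+T')$ and $L$ large.

\emph{(i) Regular step.} Assume \eqref{track}, and that the track does not meet the zone $|s|\le\ell$. Then during $[t_0,t_0+T]$,
\begin{equation}\label{guards}
u\ge1-2\kappa\ \text{ at }s=\xi-M,\qquad u\le\kappa\ \text{ at }s=\xi+H .
\end{equation}
For each $t\in[t_0+T,t_0+2T]$ there is $\zeta$, with $|\zeta-\xi-c(t-t_0)|\le\eta cT/2$, such that
\begin{equation}\label{close}
|u-\ph(s-\zeta)|\le\kappa_1\text{ on }[\zeta-3M,\zeta+3M],\qquad u\le\kappa\text{ on }[\zeta+3M,\xi+\tfrac32H].
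\end{equation}
At time $t_0+T$, the point $\xi'=\zeta-M/2$ satisfies $|\xi'-\xi-cT|\le\eta cT$. Moreover $u\ge1-2\kappa$ on $[\xi-M,\xi']$, and
\begin{equation}\label{new}
u\ge1-\kappa\text{ on }[\xi'-2M,\xi'],\qquad u\le\kappa\text{ on }[\xi'+M,\xi+H].
\end{equation}

\emph{(ii) Crossing step.} Let $\Omega$ be open from left to right and $\xi\in[-D_1-2cT,-D_1]$. Assume \eqref{track} with $H'$ in place of $H$. Then $u\le\kappa$ at $s=\xi+H'$ during $[t_0,t_0+T']$. At time $t_0+T'$, \eqref{new} holds with $H'$ in place of $H$, for some $\xi'\in(\ell+2M,\xi+H'-M)$.
\end{Lemma}
\begin{proof}
Since $\partial_tv\le\e$, we have $v\le2\delta$ on the track during the times considered.

(i) Choose $T$ so large that $C(M)+M\le\eta cT/2$ and that the errors in Lemma \ref{form}, with $M'=M$, are less than $\kappa_1/2$ for $t\ge T$. Consider any sequence of solutions satisfying the hypotheses, with $\delta\to0$ and $H,L\to\infty$. After translation and extraction, $u$ converges locally uniformly for $t>t_0$ to a function $w$ as in Lemma \ref{form}.

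The lower bounds and the first part of \eqref{close} then hold for large indices, since the corresponding inequalities for $w$ are strict. Near $t=t_0$, the lower bound in \eqref{guards} follows by comparison with the solution that starts from $p(s-\xi+M)$. In the same way, the upper bounds hold within any fixed distance of $\xi$. At larger distances they follow from Lemma \ref{quiet}(i). Thus (i) holds for some $H$, all small $\delta$ and all large $L$. We have used $\ph(M/4)\le\kappa/2$ to deduce \eqref{new} from \eqref{close}.

(ii) The limit $w$ now solves \eqref{scal} in $\Omega\cap\{s>\xi-2M\}$. By Lemma \ref{cross}, $w(t_0+T_1)\ge1-\kappa$ on $[\ell_1-2M,\ell_1]$. By Lemma \ref{quiet}(i), $w(t_0+T_1)\le\kappa$ for $s\ge\ell_1+M'$, with some fixed $M'$. We apply Lemma \ref{form} from this time on, which determines $T'$, and conclude as before.
\end{proof}

Suppose now that $\Omega$ is closed from left to right. Choose $\ell_2>\ell$ such that $U_\infty\ge1-\kappa$ for $s\le-\ell_2$ and $U_\infty\le\kappa/2$ for $s\ge\ell_2$. We take $D_1\ge\ell_2+2H$. The next lemma needs no strict stability of $U_\infty$.

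\begin{Lemma}\label{block}
For each $D^*$ there is $A$ such that the following holds for $L$ large. If $u\le\kappa$ on $[-\ell_2,A]$ during $[t_0-A,t_0]$, then $u\le\kappa$ at $s=\ell_2$ during $[t_0,t_0+D^*]$.
\end{Lemma}
\begin{proof}
Otherwise we take $t_0=0$ and let $A,L\to\infty$. We obtain a subsolution $0\le w\le1$ of \eqref{scal} in $\R\times\Omega$ such that $w\le\kappa$ for $t\le0$, $s\ge-\ell_2$, and $w\ge\kappa$ at some point with $s=\ell_2$.

Wherever $w>U_\infty$ and $t\le0$, the two values both lie in $[0,\kappa]$ or both lie in $[1-\kappa,1]$. So $z=(w-U_\infty)^+$ is a bounded subsolution of $z_t=\Delta z-\mu z$ for $t\le0$, and it vanishes. By comparison $w\le U_\infty$ for all times. This contradicts the choice of $\ell_2$.
\end{proof}

\section{Extinction behind the leading edge}\label{wake}
\subsection{Formation of a refractory segment}
A front cannot advance where $v>w_*$. We show that it leaves such a region behind it, with a definite margin. The reason is that the excited state retreats more slowly than the front advances as long as $v\le w_4$.

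\begin{Lemma}\label{refr}
If $\delta$, $\e$ and $\gamma$ are small, there is an integer $n=n(\e)$ such that the following holds for $L$ large. Let $(t_k,\xi_k)$, $-n\le k\le n$, be the times and positions of successive regular steps, and let $s_1\in[\xi_0,\xi_1]$. Then $v\ge w_3$ on $[s_1,s_1+2M_1]$ at some time in $[t_0,t_n]$.
\end{Lemma}
\begin{proof}
Set $g(t)=\xi_k-M$ for $t\in[t_k,t_{k+1})$. A section $s\in[\xi_k-M,\xi_{k+1}-M)$ enters the region $\{s<g(t)\}$ at time $t_{k+1}$. At that time $v\le2\delta$ on it. By Lemma \ref{step}, $u\ge1-2\kappa$ on the whole staircase which bounds this region. Let $\tau(s)$ be a smooth function, within a bounded distance of the entry time, with $0\le\tau'\le2/c$ and $|\tau''|\le C$.

Let $V$ solve $V'=b_V$ with $V(0)=0$; it is also defined for small negative arguments. Define $a_*$ by $V(a_*)=(w_3+w_4)/2$, and put
$$
a=\e(t-\tau(s)),\qquad\bar t=\tau(s_1)+a_*/\e,\qquad r(t)=s_1-\tfrac c4(\bar t-t),
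$$
$$
\mathcal W=\{(t,x):\ t_{-n}\le t\le\bar t,\ r(t)<s<g(t)\}.
$$
In $\mathcal W$ we have $-C\e\le a\le a_*-\e(\bar t-t)/2$, so that $\bar t-t\le C/\e$. For $n$ a large multiple of $1/\e$, we have $\bar t\le t_n$, and the parabolic boundary of $\mathcal W$ lies on the staircase and on the line $s=r(t)$. Define
$$e(t)=\sup\{|v-V(a)|(t',x):\ (t',x)\in\mathcal W,\ t'\le t\}.$$
We argue as long as $e(t)\le(w_4-w_3)/4$, so that $v\le w_4$ in $\mathcal W$.

\emph{Lower bound on $u$.} The function $P_0(z)=b_{w_4}\ph(-b_{w_4}z)$ is increasing and solves $P_0''+|c_{w_4}|P_0'+F_{w_4}(P_0)=0$. Subtract a small positive constant from it, and translate, to get $P$ with $P(0)=0$ and $P(\infty)>\beta$. By \eqref{w4}, and since $F_{w_4}'<0$ at $0$ and $b_{w_4}$,
$$P''+\tfrac c4P'+F_{w_4}(P)\ge c_0>0\quad\text{in }[0,\infty).$$
By \eqref{coord}, $P(s-r(t))$ is then a subsolution of the equation for $u$ in $\mathcal W$. It lies below $u$ on the parabolic boundary, since $P<b_{w_4}<1-2\kappa$. Hence $u\ge\beta$ in $\mathcal W\cap\{s\ge r(t)+Z_1\}$ for some constant $Z_1$.

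\emph{Comparison with the slow dynamics.} Let $B=b_{V(a)}>\beta$ and $z=u-B$. We have $f(B)=V(a)B$, $\partial_\nu B=0$ and $|\partial_tB|+|\Delta B|\le C\e$. Therefore
$$\partial_tz-\Delta z=f(u)-f(B)-vz-(v-V(a))B+O(\e).$$
Where $u\ge\beta$, \eqref{w4} puts this in the form $\partial_tz-\Delta z+qz=O(e+\e)$ with $q\ge\theta/2$. For $\lambda$ small, the maximum principle gives
$$|z|\le C(e(t)+\e)+Ce^{-\lambda(s-r(t))}+Ce^{-\lambda(t-\tau(s))}\quad\text{in }\mathcal W .$$
The two exponential terms account for the two parts of the boundary. At a fixed point, their integrals over the time spent in $\mathcal W$ are bounded.

Now $\partial_t(v-V(a))=\e(z-\gamma v)$. Integrating from the entry time, we obtain
$$e(t)\le C(\delta+\e+\gamma)+C\e\int^te(t')\,dt' .$$
The time interval has length at most $C/\e$, so Gronwall's lemma gives $e\le C(\delta+\e+\gamma)$. For small parameters this is less than $(w_4-w_3)/8$, and the estimate continues up to time $\bar t$. At that time $a\ge a_*-C\e$ on $[s_1,s_1+2M_1]$, whence $v\ge w_3$ there.
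\end{proof}

\subsection{Extinction between two barriers}
We say that an end of an interval $I$ is \emph{protected} during a time interval if one of the following holds throughout it:
\begin{itemize}
\item $u\le\kappa$ on the end section;
\item $v\ge w_1$ on the segment of length $M_1$ which adjoins $I$ at this end, and this segment does not meet the zone $|s|\le\ell$.
\end{itemize}
The interval $I$ itself may contain the junction, and no assumption is made on the solution inside it.

\begin{Lemma}\label{ext}
For all $A$ and $\e$ there is $D_A$ such that the following holds if $\e\gamma D_A\le1$ and $L$ is large. If $|I|\le A$ and both ends of $I$ are protected during $[t',t'']$, then $u\le\kappa$ on $I$ during $[t'+D_A,t'']$.
\end{Lemma}
\begin{proof}
Take $t'=0$, $D_A=D\ge1$, and let $I'$ be $I$ enlarged by $M_1$ on each side. Let $\chi\ge0$ be a smooth cut-off function of $\hat s$, equal to $1$ within distance $1$ of $I'$. Multiplying the first equation by $\chi$ and integrating gives
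$$\int_0^D\!\!\int uv\chi\le C_AD .$$
The second equation gives $v(t)\ge\e e^{-\e\gamma D}\int_0^tu$ for $t\le D$. So at each point
$$\int_0^Duv\,dt\ge\frac{\e}{6}\Big(\int_0^Du\,dt\Big)^2 .$$
Consequently
$$\frac1D\int_0^D\!\!\int u\chi\le\frac{C_A}{\sqrt{\e D}} .$$
For $D$ large, the integral of $u\chi$ over some time interval of length $1$ is as small as we wish. Since $\partial_tu\le\Delta u+Cu$, the local maximum estimate for subsolutions gives $u(t_1)\le\kappa$ on $I'$ for some $t_1\le D$.

Let $\bar u=\kappa$ on $I$. At an end protected in the second way, continue $\bar u$ by $\psi(\operatorname{dist}(s,I))$, which reaches $1$ at distance $M_1$. This function is $C^1$. It is a supersolution of the equation for $u$, because the margin $(w_1-w_0)\kappa$ absorbs the errors in \eqref{coord}. Hence $u\le\bar u$ during $[t_1,t'']$.
\end{proof}

\section{Transmission, extinction and re-entry}\label{global}
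We prove Theorems \ref{th1} and \ref{th2} together. We apply Lemma \ref{step} with $\eta$ small compared with $\alpha$, $1/2-\alpha$ and the accuracy required in the statements. The remaining parameters are chosen in the order $\delta$, $\e$, $\gamma$, and finally $L$ or $|s_0|$.

\subsection{The two waves}
At time $0$, the stimulus is a front at $\xi_0=s_0+M$ facing right, and a front at $s_0-M$ facing left. For each of them we construct a sequence $(t_k,\xi_k)$, called a \emph{run}, starting at $t_0=0$. For the run moving to the right, we make regular steps except in two situations.
\begin{itemize}
\item If $\xi_k\in[-D_1-2cT,-D_1]$ (modulo $L$ in a ring), we make a crossing step if the junction is open in this direction. If it is closed, the run stops.
\item If the two runs face each other and their last recorded positions are less than $4H$ apart, both stop.
\end{itemize}
We must prove that \eqref{track} holds at the start of each step.

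Regular steps have speed $c$ up to a relative error $\eta$, and crossing steps have bounded duration. This determines the itineraries in the ring.
\begin{itemize}
\item[(a)] The junction is open from right to left. The left run crosses it, and the two runs meet near $s=(\alpha+1/2)L$ and stop.
\item[(b)] It is closed in both directions. The runs stop at times close to $\alpha L/c$ and $(1-\alpha)L/c$.
\item[(c)] It is closed from right to left and open from left to right. The left run stops at a time close to $\alpha L/c$. The right run crosses the junction at a time close to $(1-\alpha)L/c$ and never stops.
\end{itemize}
In all cases, the start, the crossings and the stop of one run are separated by times of order $L$. When a run returns to a region visited earlier, a time of order $L$ has elapsed. In $\Omega$, the left run never stops, and the right run stops exactly when the junction is closed.

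We attach to the right run an \emph{active interval} $[s^-(t),s^+(t)]$, depending on a delay $D$ chosen below.
\begin{itemize}
\item During step $k$, the \emph{head} $s^+$ is $\xi_k+H$ for a regular step and $\xi_k+H'$ for a crossing step. After a stop, it is the section $\ell_2$ beyond the closed junction, or the last position of the other run.
\item The \emph{tail} $s^-$ is $s_0$ for $t<D$. Afterwards it is $\xi_j$, where $j$ is the last index with $t_j+D\le t$.
\item The interval is empty from time $D$ after a stop.
\end{itemize}
The left run is treated symmetrically. We claim that
\begin{equation}\label{out}
u\le\kappa\quad\text{outside the active intervals.}
\end{equation}
We prove \eqref{out} and \eqref{track} by induction on the starting times of the steps of both runs. Assume that \eqref{track} held for all steps begun before some time $t$.

\subsection{Return below the threshold}
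We first show that there is $D=D(\e)$ such that, for any fixed $D^*>D+T+T'$ and $\gamma$ small,
\begin{equation}\label{behind}
u\le\kappa\quad\text{on }I_k\text{ during }[t_k+D,t_k+D^*]\cap[0,t].
\end{equation}
Here $I_k$ is an interval containing $[\xi_{k-1},\xi_{k+1}]$. We read $\xi_{-1}$ as $s_0$, and $\xi_{k+1}$ as the final head if $k$ is the last index.

Among the $4n+2$ steps which follow step $k$, there is either a stop or a string of $2n$ regular steps. In the second case, Lemma \ref{refr} gives a segment beyond $\xi_{k+1}$ on which $v\ge w_3$ at some time. If the run stops by meeting the other one, we use such a segment left by the other run. If it stops at a closed junction, we use the section $\ell_2$ and Lemma \ref{block}. The hypothesis of that lemma follows from \eqref{out} at earlier times, since $D_1\ge\ell_2+2H$ and the other run is far away in space or in time.

In the same way we find a segment with $v\ge w_3$ behind $\xi_{k-1}$. It is left by an earlier string of regular steps or, if $k$ is small, by the first steps of the other run.

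These two barriers bound an interval $I_k$ of length at most $C(\e)$. They are created at times within $C(\e)$ of $t_k$. Since $\partial_tv\ge-\e\gamma v$, the inequality $v\ge w_1$ persists on the segments until $t_k+D^*$ if $\gamma$ is small. Lemma \ref{ext} now gives \eqref{behind}, with $D$ independent of $k$, $D^*$, $\gamma$ and $L$. Only steps completed before $t_k+D$ have been used.

We can now prove \eqref{out} up to time $t$. It holds at time $0$. On a head, and on an interval vacated by a head, $u\le\kappa$ by Lemmas \ref{step} and \ref{block}. On a tail, on an interval vacated by a tail, and on the last interval of a stopped run, $u\le\kappa$ by \eqref{behind}. These sets form the parabolic boundary of the inactive region. Since $\kappa$ is a supersolution, \eqref{out} follows.

\subsection{Recovery of the medium}
Suppose that a step is to start at time $t=t_k$. The first condition in \eqref{track} is given by \eqref{new}, or by the stimulus. The second follows from \eqref{new} up to the previous head, and from \eqref{out} beyond it. It remains to estimate $v$.

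Let $T_r$ be defined by $e^{-\e\gamma T_r}=\gamma\delta/4$, and let $x$ be in the track. For $L$ large, the activity due to earlier visits near $x$ ended before time $t-3T_r$. The run which is approaching $x$, and the other run if it is approaching too, move with an average speed bounded below. Thus, for $(t-T_r)^+\le t'\le t$, \eqref{out} allows us to apply Lemma \ref{quiet}(ii) at $(t',x)$ with
$$r=\min\{t',\ c'(t-t')-C\}$$
whenever this number is positive. The constants $c'\in(0,1)$ and $C$ depend only on those of Lemma \ref{step}. In particular they do not depend on $\e$. Hence
$$\int_{(t-T_r)^+}^tu(t',x)\,dt'\le C .$$
Using $v\le1/\gamma$ if $t\ge T_r$, and the initial bound otherwise, we get
\begin{equation}\label{rec}
v(t,x)\le\begin{cases}\delta/4+C\e&\text{if }t\ge T_r,\\ \delta/2+C\e&\text{if }t<T_r.\end{cases}
\end{equation}
For $\e$ small this is at most $\delta$. So \eqref{track} holds, and the induction is complete.

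\subsection{End of the proofs}
In cases (a) and (b), both active intervals eventually disappear. Then $u\le\kappa$ everywhere, so $u$ decays exponentially and $v\to0$. This is Theorem \ref{th2}(ii).

In case (c), the right run makes infinitely many turns. For $\ell'$ large, each section with $\ell'\le s\le L-\ell'$ is passed during a regular step at every complete turn. At the end $\tau_j$ of that step, $u\ge1-2\kappa$ on the section by Lemma \ref{step}. We count the turns after the left run has disappeared. The estimate on $\tau_{j+1}-\tau_j$ follows from the speed of the steps, and the last assertion of Theorem \ref{th2}(i) follows from \eqref{out}.

In $\Omega$, parts (i) and (ii) of Theorem \ref{th1} follow in the same way from Lemma \ref{step} and \eqref{out}. Each section is active only within a time interval of bounded length. Together with Lemma \ref{quiet}(ii), this gives part (iii). \qed

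\section{Existence of a periodic wave}\label{periodic}
We prove Theorem \ref{th3} by a fixed point argument for a return map. Assume that $\Omega$ is open from left to right, and put $s_*=L/2$, $\xi_*=s_*-M/2$. For $H_1$ large in terms of $D$, $n$ and $T$, let
$$J=[\xi_*-H_1-2M_1,\ \xi_*-H_1].$$
Let $\mathcal K$ be the set of continuous pairs $(u,v)$ on $\overline{\Omega_L}$, with $0\le u\le1$ and $0\le v\le1/\gamma$, such that
\begin{gather*}
u\ge1-\kappa\ \text{ on }[\xi_*-2M,\xi_*],\qquad u\le\kappa\ \text{ outside }[\xi_*-H_1,\xi_*+M],\\
v\le\delta/2\ \text{ on }[\xi_*-2M,\xi_*+L/4],\qquad v\ge w_2\ \text{ on }J .
\end{gather*}
This set is nonempty, bounded, closed and convex for the uniform norm.

\emph{Solutions starting in $\mathcal K$.} We repeat section \ref{global} with one run, starting at $\xi_*$. Only the treatment of the initial tail changes. Let $m$ be the centre of $J$. Comparison with $\psi(s-m)$ on $J$ shows that $u\le\kappa$ at $s=m$ as long as $v\ge w_1$ on $J$. This protects the left end of an interval which starts at $m$ and contains the first $4n+3$ steps. Its right end is protected by Lemma \ref{refr}.

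By Lemma \ref{ext}, $u\le\kappa$ on this interval at some fixed time $D'$, which we take larger than $t_{4n+3}+D$. We keep the tail at $m$ until time $D'$, and define it as before afterwards. Choosing $D^*>D'+T+T'$, and then $\gamma$ small, the jump of the tail at time $D'$ is justified by this bound and by \eqref{behind}. The proofs of \eqref{out} and \eqref{rec} are unchanged. So the run never stops.

\emph{The return time.} Fix an even smooth function $\chi\ge0$, $\chi\not\equiv0$, supported in $[-1,1]$. Let $G(t)$ be the mean of $u(t)$ with weight $\chi(s-s_*)$. Let $\hat t$ be the first time after $L/(2c)$ at which $G=1/2$.

Until the front comes back near $s_*$, we have $G\le\kappa$. When it approaches $s_*+L$, \eqref{close} holds at all times for some $\zeta(t)$. For $\kappa_1$ small, continuity of $u$ in time shows that the jumps of $\zeta$ are smaller than $1$. Since $\ph(z)+\ph(-z)=1$, it follows that $\hat t$ exists, that $|\hat t-L/c|\le\eta L/c$ if the steps are accurate enough, and that $|\zeta(\hat t)-s_*-L|\le2$.

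We differentiate $G$, move the Laplacian onto $\chi$, and use \eqref{close}, the bound $v\le2\delta$ on the track and $\ph''+f(\ph)=-c\ph'$. This gives
$$
G'(\hat t)=c\,\frac{\int\chi(z)\,|\ph'(z+s_*+L-\zeta)|\,dz}{\int\chi}+O(\kappa_1+\delta+1/L).
$$
We fix $\kappa_1$ from the start so small that this is positive for small $\delta$ and large $L$. Then $\hat t$ depends continuously on the initial datum. So does $\mathcal P(u_0,v_0)=(u,v)(\hat t)$.

\emph{Invariance of $\mathcal K$.} The conditions on $u(\hat t)$ follow from \eqref{close} and \eqref{out}, since the tail is within $H_1$ of the front. The proof of \eqref{rec} applies to the whole interval $[\xi_*-2M,\xi_*+L/4]$ and gives $v(\hat t)\le\delta/4+C\e\le\delta/2$ there. By Lemma \ref{refr}, $v\ge w_3$ on $J$ at some time in $[\hat t-C(\e),\hat t]$. Hence $v(\hat t)\ge w_2$ on $J$ if $\gamma$ is small. Thus $\mathcal P(\mathcal K)\subset\mathcal K$.

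\emph{The fixed point.} We have
$$v(\hat t)=e^{-\e\gamma\hat t}v_0+\e\int_0^{\hat t}e^{-\e\gamma(\hat t-t)}u(t)\,dt .$$
By parabolic regularity, $u(\hat t)$ and the integral term range over relatively compact sets. Therefore $\mathcal P$ multiplies the Kuratowski measure of noncompactness by at most $e^{-\e\gamma L/(2c)}<1$. Darbo's theorem \cite{Da} states that a continuous map with this property, from a nonempty bounded closed convex subset of a Banach space into itself, has a fixed point. The corresponding solution has period $\hat t$, and its pulse makes one turn in each period. \qed

\end{document}
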